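\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\Pr}{\mathsf{P}}
\newcommand{\G}{\Gamma}
\newcommand{\cT}{\mathcal{T}}
\newenvironment{cproof}{\noindent{\bf Proof of Claim:} }{\par\noindent{\bf End of proof of Claim}\medskip}

\title{On history independent cuckoo hashing up to the load threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hash table is history independent if its memory contents depend only on the keys that it currently stores. Naor, Segev and Wieder \cite{NSW} made cuckoo hashing history independent for two hash functions and buckets of size one, where the table is at most half full. They asked whether this can be done efficiently with more hash functions or larger buckets. We show that it can, in $O(1)$ expected time per insertion or deletion, at every fixed load below the threshold for the existence of a placement.
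\end{abstract}

\section{Introduction}
A data structure is (strongly) {\em history independent} if, given the random choices made at initialization, its memory contents are a function of the set that it stores \cite{NT,HHMPR}. Inspecting the memory then reveals nothing about deleted keys or about the order of past operations. This paper concerns the price of this property in cuckoo hashing \cite{PR,FPSS,DW}, where every key is confined to one of a few buckets so that lookups take constant time.

The model is as follows. There are $m$ buckets of $\ell$ cells each, and a cell holds one key. Every key $x$ has $d\ge2$ hash values $h_1(x),\ldots,h_d(x)$, uniform in $[m]$, and a {\em priority}, uniform in $[0,1]$, that is used to break ties. All of these are independent and can be evaluated in constant time. A {\em placement} puts the keys in distinct cells, each in one of its own buckets. The {\em load threshold} $c^*_{d,\ell}$ is the supremum of those $c$ for which $\lfloor c\ell m\rfloor$ keys have a placement w.h.p. It was determined in \cite{CSW,FR,DGM,FP,FM,FKP,Lel}, and above it there is w.h.p.\ no placement. For example $c^*_{2,1}=1/2$, $c^*_{3,1}\approx0.918$ and $c^*_{2,4}\approx0.98$. Keys that are not placed go to a separate array, the {\em stash} \cite{KMW}.

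We need a canonical placement for each set $S$, which changes little when $S$ changes by one key. Fix $0<c<c^*_{d,\ell}$ and put $\eta=(c^*_{d,\ell}-c)/2$. At initialization we create $D=\lceil\eta\ell m\rceil$ {\em dummy} keys, with their own hash values and priorities. The keys of $S$ are {\em real}. Let $\G$ be the bipartite multigraph on all keys and buckets in which the edge $(x,i)$ joins $x$ to $h_i(x)$. The following algorithm defines our placement. The constants $k,L$ and the integer $t^*=O(\log\log m)$ are chosen later and do not depend on $S$.

\medskip\noindent{\bf Algorithm} {\sc place}:
\begin{enumerate}[{\bf Step 1}]
\item Give every key, real or dummy, a counter equal to 0, and carry out $dk^2$ rounds of the following kind. Each unplaced key $x$ with counter below $dk$ raises its counter by one, to $j$ say, and applies to a bucket along the edge $(x,i)$ with $i\equiv j\pmod d$. Out of its occupants and applicants, each bucket keeps the $\ell$ with the largest counters (all of them, if there are at most $\ell$). It rejects the others, which are then unplaced.

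At the end, arrange the occupants of each bucket in its cells by priority. The edge along which a placed key was accepted is its {\em home edge}.

\item Erase the dummies from the table. An {\em alternative} for a placed key is one of its edges other than the home edge, together with a cell of the bucket at the other end. The {\em rank} of the key is 1 if it has an empty alternative. Otherwise it is one more than the least rank of a key occupying one of its alternatives, and it is infinite if no empty cell can be reached in this way.

A real key is {\em blocked} if it is unplaced or has rank greater than $L$. Every other real key takes as its {\em exit} the first alternative that attains its rank. Remove the blocked keys from the table and call the cells that are now empty {\em holes}.

\item An {\em arc} is an edge directed from a blocked key to a bucket. A {\em request} is an arc together with a cell of that bucket. Its {\em route} starts at this cell and follows the exits of successive occupants until it ends at a hole, which takes at most $L$ moves.

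Initially all blocked keys are {\em waiting}. The arcs and requests of waiting keys are {\em live}. In each of $t^*$ rounds, apply the following rules everywhere at once.
\begin{enumerate}[(i)]
\item If exactly one live request ends at some hole, grant it.
\item Suppose that $\ell\geq2$, that exactly two live arcs enter a bucket, and that the routes from its first two cells end at holes with exactly two live requests each. Grant the first cell to the first arc and the second cell to the second, ordering arcs by priority and then by index.
\end{enumerate}
A key that is granted a request stops waiting. If it is granted several, it keeps the first.

\item For each request that was kept, move the keys on its route to their exits and put the requesting key in the requested cell. Put the keys that are still waiting in the stash.
\end{enumerate}

Naor, Segev and Wieder \cite{NSW} gave a canonical placement with $O(1)$ expected update time for $d=2$, $\ell=1$ and $c<1/2$. They treat each component of the graph separately, which is efficient because the components are small. They asked for history independent versions of the variants with more hash functions or larger buckets that essentially preserve their efficiency. At the loads of interest those variants have a giant component.

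The closest later result that we know of is due to Bender, Kuszmaul, Shi and Silver \cite{BKSS}. For $d=2$ they keep every bucket within an additive constant of the average. In our terms this is load $1-O(1/\ell)$ for large $\ell$, with $O(\log\log\ell)$ expected moves per update, whereas $1-c^*_{2,\ell}$ is exponentially small in $\ell$. History independent tables that do not confine keys to $d$ random buckets are studied in \cite{NT,BG,Kus}. We know of no efficient history independent scheme that reaches $c^*_{d,\ell}$ for any $(d,\ell)\ne(2,1)$.

Without history independence, and for $\ell=1$, Frieze and Johansson \cite{FJ} proved that random walk insertion takes $O(1)$ expected time when $d$ is large in terms of $c$. Walzer \cite{W} proved this below the peeling threshold, and Bell and Frieze \cite{BF} proved it for all $d\geq3$ and $c<c^*_{d,1}$. Our main result is that history independence costs nothing in load and only a constant factor in time.

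\begin{theorem}\label{th1}
Fix $d\ge2$ and $\ell\ge1$ with $(d,\ell)\neq(2,1)$, and fix $0<c<c^*_{d,\ell}$. The output of {\sc place} can be maintained by a history independent data structure with $O(\log m)$ extra bits per cell or stash entry, so that the following hold for every set $S$ of at most $c\ell m$ keys.
\begin{enumerate}[(a)]
\item The expected size of the stash is at most $m^{-1+o(1)}$.
\item For every $x\in S$, inserting $x$ into $S\setminus\{x\}$ and deleting $x$ from $S$ take $O(1)$ expected time. They take $(\log m)^{O(1)}$ time with probability at least $1-m^{-1+o(1)}$.
\end{enumerate}
\end{theorem}

By (a), w.h.p.\ every key is in one of its $d$ buckets, so the range of $c$ cannot be extended past $c^*_{d,\ell}$. Part (b) applies to each operation of any sequence chosen independently of the random choices. The sequence may be arbitrarily long and may reinsert deleted keys. The constants depend on $d,\ell,c$, and we do not match the dependence on $\ell$ that \cite{BKSS} obtain at their lower load.

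The extra bits are mostly pointers, which \cite{NSW} also use for deletions. They matter if keys are only one word long. In that case two more probes make their cost negligible.

\begin{theorem}\label{th2}
Let $d,\ell,c$ be as in Theorem \ref{th1}, and let keys be words of at least $\log_2n$ bits. There is a history independent dictionary for up to $n$ keys with $O(1)$ expected update time. For every set of keys, w.h.p.\ it occupies $(1+o(1))n/c$ words, and every lookup reads only $O(1)$ fixed words and $d+2$ buckets whose addresses are hash values of the key.
\end{theorem}

Several ingredients come from elsewhere. Step 1 is deferred acceptance with repeated proposals, as in Kavitha \cite{Kav}. Deferred acceptance was used for history independence in \cite{BG}. Step 3 is a form of parallel peeling \cite{JMT}, and a sparse cuckoo table formed by a few troublesome keys appears in Kuszmaul and Mitzenmacher \cite{KM}. Obtaining history independence by rerunning the affected part of a static algorithm is due to Acar, Blelloch, Harper, Vittes and Woo \cite{ABHVW}. The plan of the analysis is taken from \cite{FJ}, as we explain next.

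\section{Proof of Theorem \ref{th1}}
\subsection{Outline of the main ideas}
Frieze and Johansson \cite{FJ} avoid having to understand the distribution of the current matching. They single out the keys with no empty cell. The empty cells form a random set, so the proportion of such keys is exponentially small in $d$. A long insertion must follow a long path of such keys, which they call interesting, and a count shows that these paths are rare. We make three changes to this argument.

First, $d$ may be small, so we look $L$ moves ahead. A key then sees at least $2^L$ cells. The proportion of blocked keys will be doubly exponentially small in $L$, while our counting loses a factor that is only exponential in $L$.

Second, near the threshold we cannot treat the empty cells as independent of the graph. The dummies restore this independence. Step 1 cannot tell them from real keys, so whatever matching it produces, they vacate a uniformly random set of occupied cells.

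Third, the keys that Step 1 fails to place are rare but correlated over long distances, and we cannot rule out long paths of them. We therefore use binary trees in place of paths. Let
$$a=4L+3.$$
All walks below are non-backtracking: they never use the same edge twice in a row. Every arc is {\em $0$-interesting}. An arc $\alpha$ is {\em $(t+1)$-interesting} if there are two walks of at most $a$ edges such that both begin with $\alpha$, neither is an initial segment of the other, and each ends with a $t$-interesting arc. By induction, a $(t+1)$-interesting arc is $t$-interesting.

A key that waits for $t$ rounds has a $t$-interesting arc. Small subgraphs of $\G$ are sparse, and this forces the density of such arcs to tend to zero as $t$ grows. Once it is small enough, the independence of the two branches makes it fall doubly exponentially. This outweighs the exponential cost of exploring to distance $O(t)$ during an update.

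\subsection{Detailed proof}
Let $n=|S|$ and $N=n+D$. We take $m$ large, and all estimates are uniform in $S$. We have $\eta\ell m\le N\le\ell m$, and by the choice of $\eta$ the $N$ keys have a placement w.h.p.

The {\em ball} $U(v,R)$ is the subgraph induced by the vertices within distance $R$ of $v$, and $|U(v,R)|$ is its number of vertices. It carries the edge indices, the priorities and the labels real or dummy. Two parallel edges count as a cycle.

We first check that Step 4 makes sense. In rule (ii) the two holes are distinct, since otherwise four live requests would end at one hole. Thus a hole is granted at most once in a round. When it is granted, all keys with a live request ending there stop waiting, so it is never granted again. Routes that share a cell end at the same hole. Hence the routes used in Step 4 have no cells in common.

Put
$$\rho=2dk^2+4L+4,\qquad r_t=\rho+at,\qquad R_t=2\rho+2a(t+1).$$
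A round of Step 1 passes information a distance 2. So $U(z,\rho)$ determines whether the key $z$ is blocked, its cell and exit if it is not, and the routes of its requests if it is. The {\em state} of $z$ after round $t$ of Step 3 consists of this information, together with the request that $z$ has kept, if any. Two keys with requests ending at the same hole are within distance $a$, and therefore
\begin{equation}\label{local}
\text{the state of $z$ after round $t$ is determined by }U(z,r_t).
\end{equation}

\begin{claim}\label{wait}
If $x$ is waiting after round $t$ of Step 3, then every arc of $x$ is $t$-interesting.
\end{claim}
\begin{cproof}
We use induction, the case $t=0$ being trivial. A request traces a walk of at most $2L+1$ edges: its arc, followed by home edges and exit edges alternately. This does not backtrack, because no edge is of two of these three kinds. (Here we count only the home edges of keys that are not blocked.)

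Let $x$ be waiting after round $t+1$, let $\alpha$ be an arc from $x$ to $b$, and let $u$ be a cell of $b$. Rule (i) did not grant $(\alpha,u)$. So in round $t+1$ another live request $(\alpha',u')$ ends at the same hole. Let $x'$ be its key, possibly equal to $x$.

Let $v$ be the first cell common to the two routes. They enter $v$ along different edges. Indeed, a common arc would make the two requests equal, and a common exit edge would give an earlier common cell. Follow the first request to the bucket of $v$, follow the second backwards to $x'$, and leave $x'$ along an arc other than $\alpha'$. This is a walk of at most $a$ edges, and its last arc is $t$-interesting by induction. If $d\ge3$, there are two choices for the last arc and we are done.

If $d=2$ then $\ell\ge2$, and we apply the construction to the first two cells $u_1,u_2$ of $b$. The second edge of a walk obtained from $u_j$ is the home edge of the occupant of $u_j$, or the edge of an exit to $u_j$, or an arc into $b$. In the first two cases this edge determines $j$. So we obtain two walks with different second edges, unless there is one arc $\alpha'$ into $b$ that is the second edge for both values of $j$ and every choice of the other request. In that event $(\alpha,u_j)$ and $(\alpha',u_j)$ are the only live requests ending at their hole, for $j=1,2$. In particular $\alpha,\alpha'$ are the only live arcs into $b$. Then rule (ii) grants a request of $x$, a contradiction.
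\end{cproof}

Consider a tree rooted at a bucket, with the root at level 0. Call it {\em $t$-bad} if it has a $t$-interesting arc, directed away from the root, whose key has level in $(\rho,\rho+a]$. This involves only the balls of radius $\rho$ about keys with level in $(\rho,\rho+a(t+1)]$. So it is determined by the first $R_t$ levels, and it is unaffected by anything attached above the root. A bucket is {\em $t$-bad} in a graph if its ball of radius $R_t$ is a $t$-bad tree.

\begin{lemma}\label{main}
There are constants $L,k,A$ and $\beta>0$ such that for every $t\le(\log\log m)^2$, every bucket $b$ and every fixed set $Y$ of at most $m^{1/3}$ keys,
$$\Pr(b\text{ is $t$-bad in }\G-Y)\le A\exp(-e^{\beta t})+m^{-3}.$$
\end{lemma}

We postpone the proof to Section \ref{seclem} and deduce the theorem, taking
$$t^*=\rho+2+\lceil\beta^{-1}\log(3\log m)\rceil.$$
The deduction uses three more claims.

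\begin{claim}\label{descend}
Let $\alpha$ be a $(t+\rho)$-interesting arc from $z$ to $b$, and let $Y$ be a set of keys containing $z$. Suppose that the ball of radius $R_t$ about $b$ in $\G-Y$ is a tree, and that $\alpha$ is the only edge joining it to $Y$. Then $b$ is $t$-bad in $\G-Y$.
\end{claim}
\begin{cproof}
Put $\alpha_0=\alpha$, and let $\alpha_{j+1}$ be the last arc of one of the walks showing that $\alpha_j$ is $(t+\rho-j)$-interesting. These walks descend the tree, and each raises the level of the key by at least 2 and at most $a$. So for some $j\le\rho$ the key of $\alpha_j$ has level in $(\rho,\rho+a]$. This arc is $t$-interesting in $\G$. The keys that show this have the same balls of radius $\rho$ in $\G$ as in the tree.
\end{cproof}

In the next two claims $K$ is a large constant that depends only on $d$ and $\ell$.

\begin{claim}\label{balls}
For every vertex $v$ and every $R\ge1$ we have $\E\exp(|U(v,R)|/K^R)\le e$.
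\end{claim}
\begin{cproof}
Expose the ball by breadth first search, stopping once $m/2$ buckets have been processed. A key has at most $d$ new neighbors. For a bucket the number is dominated by ${\rm Bin}(dN,2/m)$. In both cases the dominating variable $\xi$ satisfies $\E e^{s\xi}\le e^{\Delta s}$ for $0\le s\le1$, where $\Delta=4d\ell$.

Let $Z_R$ be the size of generations $0,\ldots,R$ of the corresponding branching process. Conditioning on the first generation shows by induction that
$$\E e^{sZ_R}\le\exp(s(\Delta+1)^R)\qquad\text{for }0\le s\le(\Delta+1)^{-R}.$$
Now $Z_R$ dominates $\min\{|U(v,R)|,m/2\}$, which is at least $|U(v,R)|/(2\ell+2)$.
\end{cproof}

\begin{claim}\label{sparse}
\begin{enumerate}[(a)]
\item For $R\geq1$ and $i=1,2$, the expected number of vertices $v$ for which $U(v,R)$ has at least $i$ cycles is at most $K^Rm^{1-i}$.
\item Fix $0<\theta<1$. W.h.p.\ every subgraph of $\G$ with $j\le K^{-1/\theta}m$ edges has at least $(1-\theta)j$ vertices.
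\end{enumerate}
\end{claim}
\begin{cproof}
Let $K_0=e(\ell+1)2^d$. The expected number of subgraphs with $s$ vertices and $j$ edges is at most
$$\binom{N+m}{s}2^{ds}\left(\frac sm\right)^j\le K_0^s\left(\frac sm\right)^{j-s}.$$
For (a), take $i$ edges outside a breadth first search tree of the ball, together with the tree paths from their ends to $v$. This subgraph contains $v$ and has $s\le4R+1$ and $j=s+i-1$. So the expectation in (a) is at most $\sum_{s\le4R+1}s^2K_0^sm^{1-i}$.

For (b), take $K\ge4K_0$. The probability of failure is at most $\sum_j(2K_0(j/m)^\theta)^j$, summed over $1\leq j\le K^{-1/\theta}m$. The $j$th term is at most $2^{-j}$ and tends to zero for each fixed $j$.
\end{cproof}

\noindent{\bf The stash.}
Suppose that $x$ is in the stash and that $U=U(x,R_{t^*}+2a+1)$ has at most one cycle. Call a directed edge {\em outward} if it is a bridge of $U$ and the side to which it points has no cycle. Within $U$ we have the following facts. Of two edges leaving a vertex, either one is outward or both lie on the cycle. A walk that takes an outward edge takes only outward edges afterwards. A walk that takes an edge of the cycle continues round the cycle or takes an outward edge.

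By Claim \ref{wait}, $x$ has a $t^*$-interesting arc. Looking at the vertex where its two walks separate, we see that one of them ends with an arc that is outward or lies on the cycle. In the second case, the two walks of this new arc cannot both stay on the cycle, so one of them ends with an outward arc. Either way we find an outward $(t^*-2)$-interesting arc $(z,i)$ within distance $2a$ of $x$. By Claim \ref{descend}, $h_i(z)$ is $(t^*-2-\rho)$-bad in $\G-z$.

Now $h_i(z)$ is independent of $\G-z$. By Lemma \ref{main} and the choice of $t^*$, the probability that any pair $(z,i)$ has this property is $O(dNm^{-3})=O(m^{-2})$. Using Claim \ref{sparse}(a) for the keys whose ball has two cycles, we find that the expected size of the stash is at most
$$K^{O(\log\log m)}m^{-1}+N\cdot O(m^{-2})=m^{-1+o(1)}.$$
This proves part (a).

\medskip\noindent{\bf The memory contents.}
The cells hold the output of {\sc place}, and the stash is sorted by priority. For each bucket we keep a doubly linked list of its edges $(z,i)$ with $z$ real, sorted by priority and index. The links of $(z,i)$ are stored with the cell or stash entry of $z$. The dummies and their lists are written once, at initialization. Unused memory is zero, and working memory is erased after each operation.

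Given the random choices, all of this is a function of $S$, so the structure is history independent. The lists let us explore $\G$, and moving a key changes $O(1)$ links.

It is enough to use the first $\lceil5\log_2m\rceil$ bits of each priority and to break ties by the names of the keys. A tie occurs with probability $O(m^{-3})$, and the update procedure below never takes more than $m^{2+o(1)}$ time. So ties affect none of our bounds, and we ignore them.

\medskip\noindent{\bf Updates.}
Let $x\in S$. We must pass between the outputs of {\sc place} on $\G$ and on $\G-x$. Distances are measured in $\G$. Let $\tau$ be the least $t\le t^*$ such that, in both runs, no key within distance $r_t+2a$ of $x$ is waiting after round $t$. Put $\tau=t^*$ if there is no such $t$.

By \eqref{local}, a key at distance more than $r_\tau$ from $x$ has the same state after round $\tau$ in both runs. If $\tau<t^*$, the two runs therefore have the same waiting keys and the same live routes after round $\tau$, and their later rounds are identical. So these keys also have the same final state in both runs.

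The final cell of a key is determined by the final states of the keys within distance $a$ of it. Hence only keys within distance $r_\tau+a$ of $x$ can change cell, or enter or leave the stash. Their destinations are determined by the states after round $\tau$ of the keys within distance $r_\tau+2a$ of $x$.

The update procedure tries $t=0,1,\ldots$ in turn. It reads $U_t=U(x,2r_t+2a)$ and simulates both runs on the keys of $U_t$, up to round $t$ of Step 3. By \eqref{local} this gives the true states within distance $r_t+2a$ of $x$, so it can recognize when $t=\tau$. It then moves the keys and repairs the lists. Trial $t$ takes $O((t+1)|U_t|^2)$ time. Rewriting the stash takes additional time proportional to its old and new sizes, which is $o(1)$ in expectation by (a).

It remains to bound $\Pr(\tau>t)$ for $\rho+1\le t<t^*$. By Claim \ref{sparse}(a) and the symmetry between keys, $U(x,r_t+3a+R_t)$ is a tree except with probability $e^{O(t)}/m$. Suppose that it is a tree and that $\tau>t$. By Claim \ref{wait}, in one of the two runs some key within distance $r_t+2a$ of $x$ has a $t$-interesting arc. Where its two walks separate, at most one heads towards $x$. So one of them ends with a $(t-1)$-interesting arc, directed away from $x$, into a bucket $b$ within distance $r_t+3a$ of $x$. Let $Y$ be the set of keys on the path from $x$ to $b$, including $x$. By Claim \ref{descend}, applied to the graph of that run, $b$ is $(t-1-\rho)$-bad in $\G-Y$.

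For a path with $j$ keys after $x$, there are at most $d(d^2N)^j$ choices of the keys and edge indices. Each choice forms a path with probability at most $m^{-j}$. This event and the bucket $b$ depend only on the hash values of $Y$, so they are independent of $\G-Y$. Since $j=O(t)$, Lemma \ref{main} gives
\begin{equation}\label{tail}
\Pr(\tau>t)\le e^{O(t)}\left(\exp(-e^{\beta(t-1-\rho)})+m^{-1}\right).
\end{equation}
Claim \ref{balls} gives $\E|U_t|^4\le e^{O(t+1)}$. By \eqref{tail} and the Cauchy--Schwarz inequality, the expected cost of all the trials is at most
$$\sum_{t=0}^{t^*}e^{O(t+1)}\Pr(\tau\ge t)^{1/2}=O(1)+e^{O(t^*)}m^{-1/2}=O(1).$$
Finally, by Claim \ref{balls} and part (a), with probability at least $1-m^{-1+o(1)}$ we have $|U_{t^*}|\le(\log m)^{O(1)}$ and both stashes are empty. This proves part (b).

\subsection{Proof of Lemma \ref{main}}\label{seclem}
Let
$$k=\left\lceil(1-\eta)^{-2^L}\right\rceil,\qquad\gamma=4\ell(1-\eta)^{2^L}.$$
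Since $a$ is linear in $L$ and $K$ does not depend on $L$, we can fix $L$ so large that
\begin{equation}\label{choice}
4ad\gamma\le K^{-24a}.
\end{equation}
Let $B$ be the set of blocked keys.

\begin{claim}\label{Bsize}
W.h.p.\ $|B|\le\gamma m$.
\end{claim}
\begin{cproof}
We begin with the keys that Step 1 leaves unplaced. A round has no more rejections than applications, so the number of applicants never increases from one round to the next. There can be at most $dkN$ applications in all. Hence after $dk^2$ rounds at most $N/k$ unplaced keys have a counter below $dk$.

To count the unplaced keys with counter $dk$, suppose that the $N$ keys have a placement $\pi$, as they do w.h.p. Let $\phi(x)$ be the key that occupies the cell $\pi(x)$ after Step 1, if there is one. The partial map $\phi$ is injective and its image contains no unplaced key. So the orbits of the unplaced keys are disjoint and have no repetitions.

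If $x$ has counter at least $j+d$, where $j\ge1$, then each of its buckets has rejected it when its counter was at least $j$. From then on that bucket is full of keys with counters at least $j$. So $\phi(x)$ exists and has counter at least $j$. It follows that the orbit of an unplaced key with counter $dk$ has at least $k$ members, and there are at most $N/k$ such keys.

We turn to the placed keys. Step 1 uses only hash values and priorities, which are independent and identically distributed over all $N$ keys. We may therefore run Step 1 first and choose the set of $D$ dummies uniformly at random afterwards.

Let $z$ be a placed key such that $U(z,2L)$ is a tree. If $z$ is to be real and have rank greater than $L$, then every cell that can be reached from $z$ by at most $L$ successive alternatives must hold a real key. If all of these cells are occupied after Step 1, then they hold at least $((d-1)\ell)^L\ge2^L$ distinct keys. The probability that none of these is a dummy is at most $(1-D/N)^{2^L}\le(1-\eta)^{2^L}$. Together with Claim \ref{sparse}(a), this gives
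$$\E|B|\le\left(\frac2k+(1-\eta)^{2^L}\right)N+o(m)\le\frac34\gamma m+o(m).$$

Resampling the hash values and priority of one key $x$ changes $|B|$ by at most the sum of the old and new sizes of $U(x,\rho)$. By Claim \ref{balls} and the Efron--Stein inequality, $|B|$ has variance $O(m)$. The claim follows from Chebyshev's inequality.
\end{cproof}

Let $I_t$ be the set of $t$-interesting arcs of $\G$, so that $I_0\supseteq I_1\supseteq\cdots$.

\begin{claim}\label{few}
Fix an integer $T\ge1$. W.h.p.\ there is a set $W$ of at most $24ad\ell m/T$ vertices such that every arc of $I_{T+1}$ starts within distance $a$ of $W$.
\end{claim}
\begin{cproof}
There are at most $d\ell m$ arcs, so we can choose $1\le t\le T$ with $|I_t\setminus I_{t+1}|\le d\ell m/T$. For each $\alpha\in I_t$ fix two walks showing that it is $(t+1)$-interesting if it is, and $t$-interesting otherwise. Call their common initial segment the {\em stem} of $\alpha$, and let $w(\alpha)$ be the vertex at which the stem ends. Put
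$$W=\{w(\alpha):\alpha\in I_{t+1}\},\qquad Z=\{w(\alpha):\alpha\in I_t\setminus I_{t+1}\}.$$
Every arc of $I_{T+1}\subseteq I_{t+1}$ starts within distance $a$ of $W$. It is therefore enough to show that $|W|\le24a|Z|$.

Let $\alpha\in I_{t+1}$, and let its two walks end with $\alpha',\alpha''\in I_t$. Starting at $w(\alpha)$, follow the first walk to $\alpha'$ and continue along the stem of $\alpha'$ to $w(\alpha')$. Do the same for $\alpha''$. The two pieces leave $w(\alpha)$ by different edges. Together they form a walk $Q_\alpha$ from $w(\alpha')$ through $w(\alpha)$ to $w(\alpha'')$, with at most $4a$ edges.

Let $H$ be the union of the $Q_\alpha$ over $\alpha\in I_{t+1}$, and suppose that it has $s$ vertices and $j$ edges. If $\alpha'\in I_{t+1}$, then $w(\alpha')$ has degree at least 3 in $H$: it meets the last edge of the stem of $\alpha'$ and two other edges of $Q_{\alpha'}$. Otherwise $w(\alpha')\in Z$.

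Call a vertex of $H$ a {\em node} if it lies in $Z$ or has degree at least 3. Both ends of every $Q_\alpha$ are nodes, and so all other vertices of $H$ have degree 2. Cutting $H$ at its nodes splits it into some number $p$ of walks from node to node. Each is part of some $Q_\alpha$, so $p\ge j/(4a)$. There are at most $|Z|+2p/3$ nodes. Suppressing vertices of degree 2 does not change $j-s$, and hence
\begin{equation}\label{excess}
j-s\ge\frac p3-|Z|\ge\frac{j}{12a}-|Z|.
\end{equation}

On the other hand, Claim \ref{Bsize} and \eqref{choice} show that w.h.p.\ $j\le4ad|B|\le K^{-24a}m$. Claim \ref{sparse}(b) with $\theta=1/(24a)$ then gives $j-s\le j/(24a)$. Comparing this with \eqref{excess}, we get $j\le24a|Z|$. Every vertex of $W$ has degree at least 2 in $H$, so $|W|\le j$.
\end{cproof}

We next pass to a random tree $\cT$, rooted at a bucket. For each $i\in[d]$, every bucket has a Poisson$(n/m)$ number of real children and a Poisson$(D/m)$ number of dummy children that are joined to it by their $i$th edge. Every key has a uniform priority and $d-1$ child buckets. All choices are independent. The bound of Claim \ref{balls} holds for balls about the root of $\cT$, with the same proof.

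\begin{claim}\label{compare}
Let $t,b,Y$ be as in Lemma \ref{main}, and let $\mathcal F$ be a property of the first $R_t$ levels of a rooted tree. The probability that the ball of radius $R_t$ about $b$ in $\G-Y$ is a tree with property $\mathcal F$ is at most $(1+o(1))\Pr(\cT\text{ has }\mathcal F)+m^{-3}$.
\end{claim}
\begin{cproof}
We have $K^{R_t}=m^{o(1)}$. By Claim \ref{balls}, the ball has more than $m^{1/3}$ vertices with probability at most $m^{-3}$. In both models the priorities are independent of everything else, so we can leave them out.

Fix a possible tree $F$ with at most $m^{1/3}$ vertices. Suppose that it has $q_0$ real keys, $q_1$ dummies, and $u$ buckets at levels less than $R_t$. Put $q=q_0+q_1$. Since $R_t$ is even, $F$ has $dq$ edges and $(d-1)q$ buckets other than the root. Let $\sigma$ be the number of automorphisms of $F$ that preserve the root and all labels. The probability that $\cT$ begins with $F$ is
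$$\sigma^{-1}(n/m)^{q_0}(D/m)^{q_1}e^{-udN/m}.$$
Counting embeddings, we see that the probability that the ball is a copy of $F$ is at most
$$\sigma^{-1}n^{q_0}D^{q_1}m^{(d-1)q}\,m^{-dq}\,(1-u/m)^{d(N-|Y|-q)}.$$
This exceeds the first expression by a factor of at most $\exp(ud(|Y|+q)/m)=1+O(m^{-1/3})$.
\end{cproof}

Let $f_t$ be the probability that $\cT$ is $t$-bad. This is non-increasing in $t$. Put $M=6K^{2(\rho+2a)}$. By Claim \ref{balls}, $M$ bounds the second moment of the size of a ball of radius $\rho+2a$, both in $\G$ and about the root of $\cT$.

We first show that $f_t$ becomes small. Fix $T$. Apply Claim \ref{compare}, with $Y=\emptyset$, to the property of not being $(T+1)$-bad. Together with Claim \ref{sparse}(a), this shows that $\G$ has at least $(f_{T+1}-o(1))m$ buckets that are $(T+1)$-bad, in expectation. When the set $W$ of Claim \ref{few} exists, all of these buckets are within distance $\rho+2a$ of it. Their number is then at most
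$$\sum_{v\in W}|U(v,\rho+2a)|\le\left(\frac{24ad\ell m}{T}\sum_{v\in\G}|U(v,\rho+2a)|^2\right)^{1/2}.$$
Taking expectations, we obtain
$$f_{T+1}\le\left(\frac{24ad\ell(\ell+1)M}{T}\right)^{1/2}+o(1).$$
As $M$ does not depend on $T$, there is a constant $t_0$ such that for all large $m$,
\begin{equation}\label{base}
f_{t_0}\le\frac1{2M}.
\end{equation}

Now suppose that $\cT$ is $(t+\rho+1)$-bad. The two walks of the relevant arc end with $(t+\rho)$-interesting arcs into buckets $b',b''$. These have level at most $\rho+2a$, and neither is an ancestor of the other. By the proof of Claim \ref{descend}, the subtrees rooted at $b'$ and $b''$ are both $t$-bad.

Order the children of each vertex of $\cT$, and consider two fixed positions for buckets, neither an ancestor of the other. Given that both positions are present, their subtrees are independent copies of $\cT$. Summing over pairs of positions at level at most $\rho+2a$ gives
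\begin{equation}\label{square}
f_{t+\rho+1}\le Mf_t^2.
\end{equation}
By \eqref{base} and \eqref{square}, $Mf_{t_0+j(\rho+1)}\le2^{-2^j}$ for all $j\ge0$. So if $0<\beta<(\log2)/(\rho+1)$ and $A$ is large enough, then $2f_t\le A\exp(-e^{\beta t})$ for all $t$. The lemma now follows from Claim \ref{compare}, and with it Theorem \ref{th1}. \hfill$\Box$

\begin{remark}
By \eqref{local}, {\sc place} can be run on $\G$ as a distributed algorithm with $O(\log\log m)$ rounds. So w.h.p.\ a cuckoo table can be built in this many parallel rounds at any load below $c^*_{d,\ell}$. Ordinary peeling achieves this only below the smaller peeling threshold \cite{JMT}.
\end{remark}

\section{Proof of Theorem \ref{th2}}
We split the table into small pages, so that pointers are short, and we collect the overflow in a backyard in the manner of \cite{ANS}.

Fix $c<c_1<c^*_{d,\ell}$ and let $m_0=\lceil\log^3n\rceil$. A further hash function sends each key to one of $\lceil n/(c\ell m_0)\rceil$ pages. Each page is an independent table from Theorem \ref{th1}, with $m_0$ buckets and load bound $c_1$. The cells take $(1+o(1))n/c$ words. The extra bits, including the dummies, amount to $O(n\log\log n)$, which is $o(n)$ words.

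The stashes of the pages are kept in two auxiliary tables. These are also given by Theorem \ref{th1}, with two hash functions, buckets of size two and room for $2n/m_0$ keys. The first holds each stash entry, as $O(1)$ words attached to the key (page, position). The second holds the stashed keys themselves. A lookup reads $d$ buckets of its page and two buckets of the second auxiliary table, and checks that the stash of that table is empty. W.h.p.\ both auxiliary stashes are empty, and then the auxiliary tables take $o(n)$ words.

Call a set of keys {\em exceptional} if some page receives more than $c_1\ell m_0$ keys, or if the pages stash more than $n/m_0$ keys in total. The first event has probability $n^{-\omega(1)}$ by the Chernoff bound. Condition on an assignment to pages for which it fails. The sizes of the stashes are then independent, are at most $\ell m_0$, and have total expectation $o(n/m_0)$. By Hoeffding's inequality the second event also has probability $n^{-\omega(1)}$.

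We keep counters to detect both events. An exceptional set is stored as a sorted array, marked by a flag. An update to or from an exceptional set rebuilds everything in polynomial time, which adds $o(1)$ to the expected cost. In all cases the memory contents are a function of the set and the random choices.

Any other update makes $O(1)$ steps in one page in expectation, and each step causes $O(1)$ operations on the auxiliary tables. These operations are independent of the random choices of those tables, so each takes $O(1)$ expected time. \hfill$\Box$

\section{Final Remarks}
The constant in Theorem \ref{th1}(b) grows very quickly as $c$ approaches $c^*_{d,\ell}$, and {\sc place} is not meant to be practical. The main loss is that an update explores a whole ball, although it may move only a few keys. It would be good to have an update time polynomial in $1/(c^*_{d,\ell}-c)$.

We have also assumed fully random hash functions throughout. We do not know whether an explicit family suffices, or whether the space bound of Theorem \ref{th2} can be met with exactly $d$ probes.

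\end{document}
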